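\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ground}{\mathbf k}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\cG}{\mathscr G}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
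\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Koszul duality for moduli problems over arbitrary noncommutative bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a derived moduli problem which is defined on all connective associative dg algebras, and has a cotangent complex, is formally \'etale over the moduli of framed representations of a single dg category. Classifications of this kind were known over Artinian local and over finite dimensional bases. We deduce that, up to \'etale covers, noncommutative stacks with an atlas $\Spec R$ are the same as smooth coaugmented $R$-corings, with no conilpotence condition. For regular atlases the representations can be taken to be perfect, which gives a converse to the construction of To\"en and Vaqui\'e. As an application we find a global obstruction to extending an algebraic stack to noncommutative bases.
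\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of deformation theory rests on Koszul duality. Building on the work of Hinich \cite{Hin01}, Pridham \cite{Pri10} and Lurie \cite{Lur11} proved that in characteristic zero derived deformation problems over commutative Artinian local rings are classified by dg Lie algebras. Lurie also treated problems defined over noncommutative Artinian local algebras, and classified them by augmented dg algebras \cite[\S3]{Lur11}. The standard example is the problem of deforming an object of a dg category. Informally, his theorem says that there are no other examples, apart from the addition of a framing.

One would like a global form of this statement. Booth and Lazarev \cite{BL} removed the conilpotence hypothesis from associative Koszul duality, and used this to classify moduli problems on all finite dimensional curved algebras \cite[Proposition 13.7]{BL}. A cocommutative version of their duality has been given by Mallon and Wang \cite{MW26}. From the other side, To\"en and Vaqui\'e \cite{TV07} attached to a dg category a moduli stack of objects. Its points make sense over any associative algebra, and the resulting noncommutative geometry has been studied by Toda \cite{Tod17} and Pridham \cite{Pri20}, following Kapranov \cite{Kap98}. A gap remains between these two lines of work.
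\begin{enumerate}
\item A finite dimensional base meets only finitely many closed points and their infinitesimal neighbourhoods. It cannot distinguish $\ground[t]$ from the product of its completions, so the known classifications say nothing about families over a curve or over a free algebra.
\item The construction of To\"en and Vaqui\'e leads from categories to moduli problems. To our knowledge no converse was available over general bases.
\item The proofs of the known classifications climb a tower of nilpotent extensions of a semisimple algebra. A general base has no such tower.
\end{enumerate}

In this paper we close the gap for moduli problems with a cotangent complex. By a \emph{moduli problem} we mean a functor $F$ from connective associative dg algebras to spaces which preserves finite products and pullbacks along square zero extensions, and which has a cotangent complex at every point. For a dg category $\cT$ with an object $o$, let $\Rep(\cT,o)$ be the functor whose $S$-points are the dg functors from $\cT$ to $S$-modules sending $o$ to $S$. This is the moduli functor of framed representations of $\cT$. We prove the following.
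\begin{enumerate}
\item For every moduli problem $F$, the tautological map
\[
F\longrightarrow\Rep(\QCoh(F),\cO)
\]
is formally \'etale (Theorem \ref{main}). Moduli problems up to \'etale covers are exactly those which are formally open in some $\Rep(\cT,o)$ (Theorem \ref{linear}). The word `\'etale' cannot be improved to `open'.
\item For every connective dg algebra $R$, moduli problems with atlas $\Spec R$, up to \'etale covers, are anti-equivalent to smooth coaugmented $R$-corings (Theorem \ref{corings}). The corings need not be conilpotent or finite.
\item If $F$ has a regular atlas, then it is formally \'etale over the framed To\"en--Vaqui\'e moduli functor of the small dg category $\Perf(F)$ (Theorem \ref{perfect}).
\end{enumerate}

All of this follows from a base change formula with no commutative counterpart. For points $x\in F(R)$ and $y\in F(S)$, the functor $y^*x_*$ is given by a bimodule $\cK_{x,y}$, and there is a cofibre sequence
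\begin{equation}\label{introseq}
R\otimes S\longrightarrow \cK_{x,y}\longrightarrow L_{x,y}[1].
\end{equation}
Here $L_{x,y}$ is the part of the cotangent complex which governs deformations of the pair $(x,y)$ over upper triangular matrix algebras. So the cotangent complex determines how any two families are related, however far apart they are. When $R=S=\ground$ and $x=y$, the dual of $\cK_{x,x}$ is the sum of $\ground$ and the shifted tangent complex, as in Lurie's theorem.

Booth and Lazarev point out that some moduli problems, such as moduli of complex structures, have no natural extension to associative bases. Our results give a way of proving that no extension exists. If an algebraic stack extends to a moduli problem in our sense, then the identity components of its stabilisers are affine (Corollary \ref{stab}). This excludes the stack of curves of genus one, although in characteristic zero each of its formal neighbourhoods does extend.

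Several ingredients are not new. Our axioms are a form of Pridham's homogeneity condition \cite{Pri20}. Deforming several points at once over matrix algebras goes back to Laudal \cite{Lau02}. Kontsevich and Rosenberg \cite{KR00} proposed corings as a definition of noncommutative spaces, and corings with projective kernel are central to Roiter's theory of bocses \cite{Roi80}. Theorem \ref{corings} shows that such objects arise from the functor of points. It is also a global associative relative of the correspondence between formal stacks and Lie algebroids \cite{GR17,Nui19}. The main technical tool is Goodwillie's linearisation \cite{Goo03}.

We should say what is not proved. Our bases are connective and uncurved, so we do not recover the theorems of \cite{BL} about curved bases, and we do not use them. Unlike \cite{Lur11,BL}, we assume that a cotangent complex exists. The category $\QCoh(F)$ is large. We do not know whether Theorem \ref{perfect} holds for singular or derived atlases, or when its dg category can be chosen to be of finite type.

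\subsection{Organisation of the paper}
Section \ref{sec:moduli} sets up moduli problems and computes the tangent spaces of $\Rep(\cT,o)$. Section \ref{sec:basechange} proves the base change formula. Section \ref{sec:main} contains the main theorem and the two classification results. Section \ref{sec:perfect} treats perfect complexes, and Section \ref{sec:examples} gives examples and the application to stabilisers.

\subsection{Notation}
We fix an arbitrary field $\ground$, and unadorned tensor products are over $\ground$. Categories are $\infty$-categories, and all limits, tensor products and Homs are derived. We write $\Map$ for mapping spaces and $\Hom$ for mapping complexes. A dg category is a $\ground$-linear $\infty$-category and a dg functor is a $\ground$-linear functor. Gradings are homological.

We write $\Spc$ for the category of spaces and $\Alg$ for that of connective unital associative dg algebras. For $R\in\Alg$, let $\Mod_R$ be the dg category of right dg modules with $H_n=0$ for $n\ll0$. We call these \emph{bounded below}. The full subcategory $\Mod_R^b$ consists of the modules which also have $H_n=0$ for $n\gg0$. Categories of sheaves and of representations are formed in a larger universe.

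\section{Noncommutative moduli problems}\label{sec:moduli}
In this section we fix our axioms and introduce the two constructions that are compared in the main theorem.

\subsection{Homogeneous functors}
For $R\in\Alg$ and a connective bimodule $I$, let $R\oplus I$ be the split extension. Its sections are the derivations of $R$ with values in $I$. They are classified by the bimodule $L_R=\fib(R\otimes R\to R)$ \cite[Theorem 7.3.5.1]{Lur17}.

A map $B\to R$ is a \emph{square zero extension} by $I$ if it is the pullback of the zero section $R\to R\oplus I[1]$ along some section $\delta$. Square zero extensions are stable under base change. The projection $R\oplus I\to R$ is one. So is the zero section $R\to R\oplus I[1]$, which is classified by the derivation projecting $R\oplus I[1]$ onto $I[1]$.

\begin{defi}
A functor $F:\Alg\to\Spc$ is \emph{homogeneous} if it preserves finite products and pullbacks along square zero extensions. Its \emph{tangent space} $T_x(I)$ at $x\in F(R)$ is the fibre of $F(R\oplus I)\to F(R)$ over $x$. We call $F$ a \emph{moduli problem} if moreover for every $x$ there is a bounded below bimodule $L_x$ with $T_x(I)\simeq\Map(L_x,I)$, naturally in connective $I$.
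\end{defi}

For example, $\Spec R=\Map(R,-)$ is a moduli problem. If $F$ is homogeneous and $\varphi:R\to S$ is a map, then there are natural equivalences
\begin{equation}\label{tangent}
T_x(I)\simeq\Omega T_x(I[1]),\qquad T_x(\varphi^*J)\simeq T_{\varphi x}(J).
\end{equation}
Indeed, $R\oplus I=R\times_{R\oplus I[1]}R$ and $R\oplus\varphi^*J=R\times_S(S\oplus J)$.

A connective $R$-$S$-bimodule $P$ defines a split extension of $R\times S$, namely
\[
\Lambda(P)=\begin{pmatrix}R&P\\0&S\end{pmatrix}.
\]
Points $x\in F(R)$ and $y\in F(S)$ give a point $(x,y)\in F(R\times S)$. We write $T_{x,y}(P)$ for the fibre of $F(\Lambda(P))$ over it. Applying \eqref{tangent} to the diagonal $R\to R\times R$ gives $T_x=T_{x,x}$. If $F$ is a moduli problem, then $T_{x,y}(P)=\Map(L_{x,y},P)$, where the $R$-$S$-bimodule $L_{x,y}$ is the corresponding summand of $L_{(x,y)}$.

\begin{defi}
A map $F\to G$ is \emph{formally \'etale} if $F(B)\to F(R)\times_{G(R)}G(B)$ is an equivalence for every square zero extension $B\to R$. It is an \emph{\'etale cover} if in addition $\pi_0F(R)\to\pi_0G(R)$ is surjective for every $R$. It is \emph{formally open} if it is formally \'etale and each $F(R)\to G(R)$ is an inclusion of components.
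\end{defi}

\begin{lem}\label{etalelem}
Let $G$ be homogeneous.
\begin{enumerate}
\item If $F$ is homogeneous, then a map $F\to G$ is formally \'etale if and only if it induces equivalences on all tangent spaces.
\item A formally open subfunctor of $G$ which preserves finite products is homogeneous.
\item The image of a formally \'etale map $F\to G$ is formally open, and $F$ is an \'etale cover of it.
\end{enumerate}
\end{lem}
\begin{proof}
If $B\to R$ is classified by $\delta$, then the fibre of $F(B)\to F(R)$ over $x$ is the space of paths in $T_x(I[1])$ from $\delta(x)$ to the base point. This gives one implication in (1), and the other follows by considering split extensions. For (2), let $G'$ be the subfunctor. Since $B\times_RS\to S$ is a square zero extension, we have
\[
G'(B\times_RS)\simeq G'(S)\times_{G(S)}G(B\times_RS)\simeq G'(S)\times_{G(R)}G(B)\simeq G'(S)\times_{G'(R)}G'(B).
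\]
For (3), note that a point of $G(B)$ whose reduction lifts to $F(R)$ itself lifts to $F(B)$.
\end{proof}

\subsection{Representations of dg categories}
Let $\cT$ be a dg category and $o$ an object of it. Define $\Rep(\cT,o)(S)$ to be the space of dg functors $\rho:\cT\to\Mod_S$ equipped with an equivalence $\rho(o)\simeq S$, called the \emph{framing}. This is functorial in $S$ by extension of scalars. Unframed representations of $\cT$ are included, since one may adjoin a disjoint object with endomorphism algebra $\ground$.

The following is well known.

\begin{lem}
The functor $\Rep(\cT,o)$ is homogeneous.
\end{lem}
\begin{proof}
It suffices to show that $S\mapsto\Mod_S$ preserves the limits in question, and for products this is clear. Let $B\to R$ be a square zero extension. The functor
\[
\Mod_{B\times_RS}\longrightarrow\Mod_B\times_{\Mod_R}\Mod_S
\]
has a right adjoint. It sends a pair $(X,Y)$ with common base change $Z$ to $X\times_ZY$. The unit is an equivalence because tensor products are exact, so we need only see that the right adjoint is conservative.

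Suppose that $X\times_ZY=0$ and that $X$ and $Y$ are $n$-connective. Then $H_nX\oplus H_nY\to H_nZ$ is bijective. Also $H_nX\to H_nZ$ is surjective, since $H_0B\to H_0R$ is. Hence $H_nY=0$. It follows that $H_nZ=0$ and then that $H_nX=0$. By induction $X=Y=0$.
\end{proof}

A right $\Lambda(P)$-module consists of $X\in\Mod_R$, $Y'\in\Mod_S$ and a map $X\otimes_RP\to Y'$. Its base changes to $R$ and $S$ are $X$ and the cofibre $Y$ of this map. So a module with prescribed base changes $X$ and $Y$ is the same as a map
\begin{equation}\label{class}
\alpha:Y\longrightarrow X\otimes_RP[1].
\end{equation}
The same holds for dg functors from $\cT$ to $\Mod_{\Lambda(P)}$, since these are modules over the triangular dg category $\cT^{\mathrm{op}}\otimes\Lambda(P)$.

\begin{lem}\label{reptangent}
Let $\rho$ and $\rho'$ be points of $\Rep(\cT,o)$ over $R$ and $S$.
\begin{enumerate}
\item The space $T_{\rho,\rho'}(P)$ is the fibre over $0$ of the map $\Map(\rho',\rho\otimes_RP[1])\to\Map_S(S,P[1])$ given by evaluation at $o$.
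\item Suppose that $\rho$ has a right adjoint $\rho_*$, and that $\rho'\rho_*\simeq-\otimes_R\cK$ for a bimodule $\cK$. Then for every bounded below $R$-$S$-bimodule $Q$ we have
\[
\Map(\rho',\rho\otimes_RQ)\simeq\Map_{R\text{-}S}(\cK,Q),
\]
by evaluating at $\rho_*R$ and composing with the counit. Hence $T_{\rho,\rho'}(P)\simeq\Map(L',P)$, where $L'$ is the fibre of the map $R\otimes S\to\cK$ induced by the unit $o\to\rho_*R$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{class}. For (2), the adjunction identifies transformations $\rho'\to\rho\otimes_RQ$ with transformations $\rho'\rho_*\to-\otimes_RQ$. The dg functor $-\otimes_R\cK$ is the left Kan extension of its restriction to the object $R$. So the latter transformations are the bimodule maps $\cK\to Q$. Evaluation at $o$ corresponds to precomposition with $R\otimes S\to\cK$, and the last claim follows from (1).
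\end{proof}

\subsection{Quasi-coherent sheaves}
The points $(R,x)$ of a functor $F$ form a category. A morphism $(R,x)\to(S,y)$ is a map $\varphi:R\to S$ together with an equivalence $\varphi x\simeq y$. Put
\[
\QCoh(F)=\lim_{(R,x)}\Mod_R,
\]
the limit being taken along extension of scalars. This is a dg category with evaluation functors $x^*:\QCoh(F)\to\Mod_R$. It has an object $\cO$ with $x^*\cO=R$. For instance $\QCoh(\Spec R)=\Mod_R$. The assignment $x\mapsto x^*$ defines a map, natural in $F$,
\[
\theta_F:F\longrightarrow\Rep(\QCoh(F),\cO).
\]
Any map $F\to\Rep(\cT,o)$ is the composite of $\theta_F$ with the map induced by a pointed dg functor $\cT\to\QCoh(F)$.

\section{Base change}\label{sec:basechange}
In this section we construct the right adjoint $x_*$ of $x^*$ and compute $y^*x_*$. We first find an object with the required universal property in a larger category, and then show that it is a quasi-coherent sheaf. Throughout, $F$ is homogeneous.

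\subsection{Modules over points}
Let $\cG_F$ be the category of triples $a=(R,x,M)$ with $x\in F(R)$ and $M\in\Mod^b_R$. A morphism $(R,x,M)\to(S,y,N)$ is a morphism of points $\varphi$ together with an $R$-linear map $M\to\varphi^*N$. We call it \emph{neutral} if the latter map is an equivalence. The projection from $\cG_F$ to the category of points is a cartesian fibration. Its fibres are the categories $\Mod^b_R$ and its cartesian arrows are the neutral ones.

Recall that a functor to spaces is \emph{reduced} if it sends $0$ to a point, and \emph{excisive} if it sends pushouts to pullbacks. The reduced excisive functors $\Mod^b_S\to\Spc$ form a stable category $\Exc(S)$, which is equivalent to that of exact functors to spectra.

Let $\cP_F$ be the category of functors $\cG_F\to\Spc$ which invert neutral arrows and are reduced and excisive on each fibre. By \cite[Corollary 3.3.4.3]{Lur09} it is the limit of the categories $\Exc(S)$ over all points $(S,y)$, along precomposition with restriction of scalars. A sheaf $E\in\QCoh(F)$ defines an object $E^\vee\in\cP_F$ by
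\[
E^\vee(S,y,N)=\Map_S(y^*E,N).
\]

\begin{lem}\label{embed}
The functor $\Mod_S^{\mathrm{op}}\to\Exc(S)$ given by $K\mapsto\Map(K,-)$ is exact and fully faithful. Consequently $E\mapsto E^\vee$ is fully faithful, and its image consists of the objects of $\cP_F$ whose restriction to each fibre has the form $\Map(K,-)$ with $K\in\Mod_S$.
\end{lem}
\begin{proof}
On bounded modules we have $\Map(K,-)=\colim_n\Map(\tau_{\le n}K,-)$, and each $\tau_{\le n}K$ is bounded. By the Yoneda lemma, the space of transformations from $\Map(K,-)$ to $\Map(K',-)$ is $\lim_n\Map(K',\tau_{\le n}K)=\Map(K',K)$. These embeddings are compatible with change of algebra, by the adjunction between extension and restriction of scalars. The second claim follows by passing to the limit.
\end{proof}

\subsection{Spans}
For $a=(R,x,M)$ define a functor $\sigma_a:\cG_F\to\Spc$ by
\[
\sigma_a(b)=\colim_{c\to a}\Map_{\cG_F}(c,b),
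\]
where $c\to a$ runs over the neutral arrows into $a$. If $b=(S,y,N)$, this is the classifying space of a category of \emph{spans}. A span consists of a map $B\to R\times S$, a lift $z\in F(B)$ of $(x,y)$, and a $B$-linear map $M\to N$. Passing to the underlying linear map gives a projection $\sigma_a(b)\to\Map_\ground(M,N)$.

The category of neutral arrows into $a$ has a terminal object, so it is weakly contractible. Hence for any functor $H$ inverting neutral arrows we have
\begin{equation}\label{yoneda}
\Map(\sigma_a,H)=\lim_{c\to a}H(c)\simeq H(a).
\end{equation}

We say that $b$ is \emph{large for $a$} if the $R$-$S$-bimodule $Q=\Hom_\ground(M,N)$ is $1$-connective. Since $M$ and $N$ are bounded, $b[n]=(S,y,N[n])$ is large for $a$ when $n\gg0$.

Suppose that $b$ is large for $a$, and put $\Lambda=\Lambda(Q[-1])$. View $M$ and $N$ as $\Lambda$-modules through the two projections. The base change of $M$ from $\Lambda$ to $S$ is $M\otimes_RQ$. So evaluation $M\otimes_RQ\to N$ defines a $\Lambda$-linear map
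\[
g:M\longrightarrow N.
\]
Its underlying linear map is canonically null, as one sees by restricting to $R\times S$.

\begin{lem}\label{spanlem}
If $b$ is large for $a$, then there is a fibre sequence with connected base
\[
T_{x,y}(Q[-1])\longrightarrow\sigma_a(b)\longrightarrow\Map_\ground(M,N),
\]
natural in $M$, $b$ and $F$. The first map sends $z$ to the span $(\Lambda,z,g)$.
\end{lem}
\begin{proof}
Colimits of spaces commute with taking fibres over a fixed base. So the fibre over $0$ is the classifying space of the category of spans equipped with a nullhomotopy of their underlying linear map.

Fix $B\to R\times S$. The map $\Map_B(M,N)\to\Map_\ground(M,N)$ is obtained by applying $\Map_{B\text{-}B}(-,Q)$ to the multiplication $B\otimes B\to B$. Its fibre over $0$ is therefore $\Map_{B\text{-}B}(L_B,Q[-1])$. This is the space of lifts of $B\to R\times S$ to $\Lambda$, and the $B$-linear map attached to a lift is the restriction of $g$.

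Thus the category in question has as objects the maps $B\to\Lambda$ together with a lift $z\in F(B)$ of $(x,y)$. Its classifying space is the colimit over $\Alg_{/\Lambda}$ of the functor sending $B$ to the fibre of $F(B)\to F(R\times S)$. This colimit is the value at the terminal object $\Lambda$, which is $T_{x,y}(Q[-1])$. All these identifications are natural. The base is connected because $Q$ is $1$-connective.
\end{proof}

\begin{prop}\label{corep}
For each $a\in\cG_F$ there are an object $h_a\in\cP_F$ and a map $\sigma_a\to h_a$ with the following properties.
\begin{enumerate}
\item It induces an equivalence $\Map(h_a,H)\simeq H(a)$ for every $H\in\cP_F$.
\item The map $\sigma_a(b)\to h_a(b)$ is an equivalence whenever $b$ is large for $a$.
\end{enumerate}
\end{prop}
\begin{proof}
Restriction of scalars is exact, so suspension and the zero module define endofunctors $b\mapsto b[1]$ and $b\mapsto 0_b$ of $\cG_F$. For any $\sigma:\cG_F\to\Spc$ put
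\[
D\sigma(b)=\sigma(0_b)\times_{\sigma(b[1])}\sigma(0_b),\qquad P_1\sigma=\colim(\sigma\to D\sigma\to D^2\sigma\to\cdots).
\]
On each fibre of $\cG_F$ this is Goodwillie's excisive approximation. Hence $P_1\sigma$ is excisive on each fibre, and the two natural maps $P_1\sigma\to P_1P_1\sigma$ are equivalences \cite[Theorem 6.1.1.10 and its proof]{Lur17}. By \cite[Proposition 5.2.7.4]{Lur09}, $P_1$ is left adjoint to the inclusion of the functors which are excisive on each fibre.

Put $h_a=P_1\sigma_a$. Applying Lemma \ref{spanlem} with $N=0$ shows that $\sigma_a$ is reduced. So $h_a$ is reduced, and
\begin{equation}\label{hformula}
h_a(b)=\colim_n\Omega^n\sigma_a(b[n]).
\end{equation}
Let $b$ be large for $a$. The map $\sigma_a(b)\to\Omega\sigma_a(b[1])$ is a map of fibre sequences. It is an equivalence on the connected bases, and also on the fibres by \eqref{tangent}. So it is an equivalence, and (2) follows.

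Now let $b\to b'$ be neutral. If $b$ and $b'$ are large for $a$, then $\sigma_a(b)\to\sigma_a(b')$ is an equivalence, again by Lemma \ref{spanlem} and \eqref{tangent}. By \eqref{hformula}, $h_a$ inverts all neutral arrows. Thus $h_a\in\cP_F$. For $H\in\cP_F$ we have $\Map(h_a,H)\simeq\Map(\sigma_a,H)$, so (1) follows from \eqref{yoneda}.
\end{proof}

\subsection{Direct images}

\begin{theorem}\label{basechange}
Let $F$ be a moduli problem, and let $x\in F(R)$ and $y\in F(S)$.
\begin{enumerate}
\item The functor $x^*$ has a right adjoint $x_*:\Mod_R\to\QCoh(F)$. For bounded $M$ we have $(x_*M)^\vee=h_{(R,x,M)}$.
\item There is a cofibre sequence of $S$-modules, natural in $M\in\Mod_R$,
\begin{equation}\label{cofseq}
M\otimes S\longrightarrow y^*x_*M\longrightarrow M\otimes_RL_{x,y}[1].
\end{equation}
\item Put $\cK_{x,y}=y^*x_*R$. Then the natural map $M\otimes_R\cK_{x,y}\to y^*x_*M$ is an equivalence.
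\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $M$ is bounded, and put $a=(R,x,M)$. Restrict $h_a$ to the fibre $\Mod_S^b$ over $(S,y)$. By Lemma \ref{spanlem} and \eqref{hformula} we obtain a fibre sequence in $\Exc(S)$ with middle term $h_a$. Its base is
\[
N\longmapsto\Map_\ground(M,N)=\Map_S(M\otimes S,N),
\]
and its fibre is
\[
N\longmapsto\Map_{R\text{-}S}\bigl(L_{x,y},\Hom_\ground(M,N)[-1]\bigr)=\Map_S(M\otimes_RL_{x,y}[1],N).
\]
The image of $\Mod_S^{\mathrm{op}}$ in $\Exc(S)$ is closed under extensions, by Lemma \ref{embed}. So $h_a$ is corepresentable on every fibre. By the same lemma, $h_a=(x_*M)^\vee$ for a sheaf $x_*M$, and this sheaf satisfies \eqref{cofseq}. For $E\in\QCoh(F)$, Proposition \ref{corep} gives
\[
\Map(E,x_*M)=\Map(h_a,E^\vee)=E^\vee(a)=\Map_R(x^*E,M).
\]

By \eqref{cofseq}, the functor $y^*x_*$ lowers the connectivity of a bounded module by at most a constant depending on $x$ and $y$. So for arbitrary $M\in\Mod_R$, the successive fibres in the tower $y^*x_*\tau_{\le n}M$ have connectivity tending to infinity. The limit of such a tower commutes with extension of scalars. Hence these limits, as $y$ varies, form a sheaf $x_*M=\lim_nx_*\tau_{\le n}M$. It has the required universal property, and \eqref{cofseq} passes to the limit. This proves (1) and (2).

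Being right adjoint to a dg functor, $x_*$ is a dg functor, which gives the map in (3). It is an equivalence for $M=R$. It is then an equivalence for direct sums of copies of $R$, since the outer terms of \eqref{cofseq} preserve such sums. By exactness it is an equivalence for modules built from these sums by finitely many shifts and cones. Every bounded below module receives maps from such modules with arbitrarily highly connected cofibre. Both sides of (3) lower connectivity by a bounded amount, so (3) holds in general.
\end{proof}

\section{The classification of moduli problems}\label{sec:main}
We now prove the main theorem. We then use it to describe moduli problems up to \'etale covers, first by dg categories and then by corings.

\subsection{The comparison theorem}

\begin{theorem}\label{main}
For every moduli problem $F$, the map $\theta_F:F\to\Rep(\QCoh(F),\cO)$ is formally \'etale. For any two points $x$ and $y$ it identifies $L_{x,y}$ with the fibre of the bimodule map $R\otimes S\to\cK_{x,y}$, so that we have the cofibre sequence \eqref{introseq}.
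\end{theorem}
\begin{proof}
Write $G$ for the target. Fix $x\in F(R)$ and $y\in F(S)$, and put $L=L_{x,y}$, $\cK=\cK_{x,y}$ and $L'=\fib(R\otimes S\to\cK)$. By Theorem \ref{basechange} and Lemma \ref{reptangent}, the map induced by $\theta_F$ on tangent spaces has the form
\[
\theta_P:T^F_{x,y}(P)=\Map(L,P)\longrightarrow T^G_{x^*,y^*}(P)=\Map(L',P).
\]
By Lemma \ref{etalelem} we must show that it is an equivalence for every connective $P$.

We begin with the case $P=Q[-1]$, where $Q=\Hom_\ground(M,N)$ and $b=(S,y,N)$ is large for $a=(R,x,M)$. Let $\Phi$ be the fibre over $0$ of the map
\[
\Map(x_*M,y_*N)\longrightarrow\Map_\ground(M,N)
\]
induced by $\Hom(\cO,-)$. A point of $T^G_{x^*,y^*}(P)$ is a framed dg functor $\rho:\QCoh(F)\to\Mod_\Lambda$ with base changes $x^*$ and $y^*$. Composition with $g$ gives a transformation, natural in $E$,
\begin{equation}\label{transf}
\Hom_R(x^*E,M)=\Hom_\Lambda(\rho E,M)\longrightarrow\Hom_\Lambda(\rho E,N)=\Hom_S(y^*E,N).
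\end{equation}
By the Yoneda lemma this is a map $x_*M\to y_*N$. For $E=\cO$ the framing identifies \eqref{transf} with the underlying linear map of $g$, which is canonically null. We have thus defined a map
\[
\nu:T^G_{x^*,y^*}(P)\longrightarrow\Phi.
\]
We will show that both $\nu\theta_P$ and $\nu$ are equivalences.

By Proposition \ref{corep}(2) and Theorem \ref{basechange}(1), the map
\[
\sigma_a(b)\longrightarrow h_a(b)=\Map_S(y^*x_*M,N)=\Map(x_*M,y_*N)
\]
is an equivalence. By its construction through \eqref{yoneda}, it sends a span to the transformation $E^\vee(a)\to E^\vee(b)$ which the span induces. In particular it lies over $\Map_\ground(M,N)$, and it sends $(\Lambda,z,g)$ to \eqref{transf} with $\rho=z^*$. By Lemma \ref{spanlem}, the induced map of fibres over $0$ is $\nu\theta_P$. So $\nu\theta_P$ is an equivalence.

To compute $\nu$, let $\alpha:y^*\to x^*\otimes_RQ$ be the class \eqref{class} of $\rho$. This class is a connecting map, so it is natural for maps of $\Lambda$-modules. Applying this to a map $\rho E\to M$, and using the definition of $g$, we see that \eqref{transf} sends $u:x^*E\to M$ to the composite
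\[
y^*E\xrightarrow{\ \alpha\ }x^*E\otimes_RQ\xrightarrow{\ u\otimes1\ }M\otimes_RQ\xrightarrow{\ \mathrm{ev}\ }N.
\]
So $\nu$ is obtained by taking fibres over $0\in\Map_\ground(M,N)=\Map_S(S,Q)$ in the map
\[
\Map(y^*,x^*\otimes_RQ)\longrightarrow\Map(x_*M,y_*N)
\]
defined by this formula. Take $E=x_*M$ and let $u$ be the counit. By Lemma \ref{reptangent}(2) and Theorem \ref{basechange}(3), the map then becomes the tensor-Hom adjunction
\[
\Map_{R\text{-}S}\bigl(\cK,\Hom_\ground(M,N)\bigr)\simeq\Map_S(M\otimes_R\cK,N).
\]
Hence $\nu$ is an equivalence, and therefore so is $\theta_P$.

Now let $P$ be arbitrary. Choose $n\ge0$ such that $L[n]$ and $L'[n]$ are connective. By the Yoneda lemma, the transformation $\Omega^n\theta_P$ is induced by a bimodule map $L'[n]\to L[n]$. Let $C$ be its cofibre. Apply the case already proved to $M=H_0R$ and $N=(H_0S)^*[m]$ for all $m\ge1$. For these modules and any bimodule $X$ we have
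\[
\Map_{R\text{-}S}(X,Q[-1])=\Map_\ground\bigl(H_0R\otimes_RX\otimes_SH_0S,\ \ground[m-1]\bigr).
\]
It follows that $H_0R\otimes_RC\otimes_SH_0S=0$. This tensor product has the same lowest homology group as $C$, so $C=0$. Thus $\Omega^n\theta_P$ is an equivalence for every $P$. By \eqref{tangent} we have $\theta_P\simeq\Omega^n\theta_{P[n]}$, which finishes the proof.
\end{proof}

\subsection{\'Etale covers}
In commutative geometry an \'etale cover changes the category of sheaves. The next result shows that here it does not.

\begin{prop}\label{covers}
If $u:F\to G$ is an \'etale cover of homogeneous functors, then $u^*:\QCoh(G)\to\QCoh(F)$ is an equivalence.
\end{prop}
\begin{proof}
View objects of $\cP_F$ as functors to spectra. Then colimits in $\cP_F$ are computed pointwise, so by Proposition \ref{corep} the $h_a$ are compact generators. The same holds for $\cP_G$, and the restriction functor $u^*:\cP_G\to\cP_F$ preserves colimits.

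Since $u$ is an equivalence on tangent spaces, Lemma \ref{spanlem} and \eqref{hformula} show that $h_a\to u^*h_{ua}$ is an equivalence. Hence
\[
\Map(h_{ub},h_{ua})=h_{ua}(ub)\simeq h_a(b)=\Map(h_b,h_a).
\]
Every object of $\cG_G$ is equivalent to some $ua$. So $u^*$ restricts to an equivalence between the full subcategories of compact generators, and is therefore an equivalence. Every point of $G$ lifts to $F$, so $u^*$ preserves and reflects corepresentability on fibres. Now apply Lemma \ref{embed}.
\end{proof}

\begin{defi}
A moduli problem is \emph{linear} if it admits a formally open map to some $\Rep(\cT,o)$. For any moduli problem $F$, we write $\overline F$ for the image of $\theta_F$ and $\eta_F:F\to\overline F$ for the natural map.
\end{defi}

\begin{theorem}\label{linear}
For every moduli problem $F$, the functor $\overline F$ is a linear moduli problem and $\eta_F$ is an \'etale cover. The functor $F\mapsto\overline F$ is left adjoint to the inclusion of linear moduli problems. It identifies these with the localisation of the category of all moduli problems at the \'etale covers.
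\end{theorem}
\begin{proof}
The first statement follows from Theorem \ref{main} and Lemma \ref{etalelem}, since $\overline F$ preserves finite products and has the same tangent spaces as $F$. By Proposition \ref{covers}, the functor $F\mapsto\overline F$ inverts \'etale covers. In particular it inverts $\eta_F$.

The inclusion of $\overline F$ in $\Rep(\QCoh(F),\cO)$ corresponds to a dg functor $\tau:\QCoh(F)\to\QCoh(\overline F)$ with $\eta_F^*\tau\simeq\id$. By Proposition \ref{covers}, $\tau$ is an equivalence. So $\theta_{\overline F}$ is an inclusion of components, and $\eta_{\overline F}$ is an equivalence. By \cite[Proposition 5.2.7.4]{Lur09}, $F\mapsto\overline F$ is a localisation functor. Since it inverts \'etale covers and its unit maps are \'etale covers, it is the localisation at this class.

Local objects are linear. Conversely, let $F$ be formally open in $\Rep(\cT,o)$. The inclusion factors as $\theta_F$ followed by a map $\Rep(\QCoh(F),\cO)\to\Rep(\cT,o)$, which sends $\overline F$ into $F$. So $F$ is a retract of $\overline F$, and hence is local.
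\end{proof}

\subsection{Corings}
For $x\in F(R)$, let $L_{R/F}$ be the cofibre of the map $L_x\to L_R$ induced by $x:\Spec R\to F$.

\begin{defi}
A point $x\in F(R)$ of a moduli problem is an \emph{atlas} if every point of $F$ is equivalent to a base change of $x$, and $\pi_0\Map(L_{R/F},I[1])=0$ for every connective bimodule $I$.
\end{defi}

The second condition is formal smoothness of $\Spec R\to F$. It holds when $L_{R/F}$ is a projective bimodule, that is, a summand of a direct sum of copies of $R\otimes R$.

An \emph{$R$-coring} is a $\ground$-linear comonad on $\Mod_R$ of the form $-\otimes_R\cK$. We identify it with its dg category of comodules $\cT$, together with the comonadic forgetful functor $p:\cT\to\Mod_R$. A \emph{coaugmentation} is a comodule $o$ with $p(o)\simeq R$. We write $\bar\cK$ for the fibre of the counit $\cK\to R$. We call $\cK$ \emph{smooth} if $\pi_0\Map(\bar\cK,I[1])=0$ for every connective $I$.

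\begin{lem}\label{relative}
Let $p\in\Rep(\cT,o)(R)$ have a right adjoint with $pp_*\simeq-\otimes_R\cK$. Then the map $T_{\id}(I)\to T_p(I)$ induced by $p:\Spec R\to\Rep(\cT,o)$ has fibre $\Map(\bar\cK,I)$.
\end{lem}
\begin{proof}
The map factors through $\Rep(\Mod_R,R)$, over which $\Spec R$ is formally \'etale by Theorem \ref{main}. Under Lemma \ref{reptangent}(2), precomposition with $p$ corresponds to precomposition with the counit $\cK\to R$. So the map on tangent spaces is induced by $\fib(R\otimes R\to\cK)\to\fib(R\otimes R\to R)$, whose cofibre is $\bar\cK$.
\end{proof}

\begin{lem}\label{comonadic}
If $x\in F(R)$ is an atlas, then $\QCoh(F)$ is the category of comodules over the smooth coring $\cK=\cK_{x,x}$, coaugmented by $\cO$. Moreover $\bar\cK\simeq L_{R/F}$.
\end{lem}
\begin{proof}
Every $y^*$ factors through $x^*$, so $x^*$ is conservative. For the same reason, a cosimplicial sheaf which is split at $x$ is split at every point. Its pointwise totalisations are then preserved by base change, so they form a totalisation in $\QCoh(F)$ which $x^*$ preserves. By the Barr--Beck theorem \cite[Theorem 4.7.3.5]{Lur17}, $x^*$ is comonadic. The comonad is $-\otimes_R\cK$ by Theorem \ref{basechange}. The last claim follows from Theorem \ref{main} and the proof of Lemma \ref{relative}.
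\end{proof}

\begin{theorem}\label{corings}
Let $R\in\Alg$. The functor $(F,x)\mapsto\cK_{x,x}$ is an anti-equivalence from the category of linear moduli problems equipped with an atlas $x\in F(R)$ to the category of smooth coaugmented $R$-corings. An arbitrary moduli problem $F$ with an atlas has the same coring as $\overline F$.
\end{theorem}
\begin{proof}
Let $(\cT,o,p)$ be a smooth coaugmented coring with bimodule $\cK$. Let $F_\cT$ be the image of $p:\Spec R\to\Rep(\cT,o)$. It preserves finite products because $\Spec R$ does.

We claim that $F_\cT$ is formally open. Let $B\to S$ be a square zero extension by $I$, classified by $\delta$. Let $\rho$ be a $B$-point of $\Rep(\cT,o)$ whose reduction is $\varphi p$, for some $\varphi:R\to S$. The deformation $\rho$ is a path from $\delta(\varphi p)$ to the base point of $T_{\varphi p}(I[1])$. Together with $\delta(\varphi)$, it defines a point in the fibre of $T_\varphi(I[1])\to T_{\varphi p}(I[1])$. By \eqref{tangent} and Lemma \ref{relative} this fibre is $\Map(\bar\cK,\varphi^*I[1])$, which is connected. A path to its base point gives a lift $R\to B$ of $\varphi$ which induces $\rho$. This proves the claim.

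By Lemma \ref{etalelem}, $F_\cT$ is homogeneous. It has a cotangent complex at $p$ by Lemma \ref{reptangent}, and hence at all points by \eqref{tangent}. So it is a linear moduli problem, and $p$ is an atlas by Lemma \ref{relative}.

We check that the two constructions are mutually inverse. If $F$ has an atlas, then $F_{\QCoh(F)}=\overline F$. This is $F$ when $F$ is linear, by Theorem \ref{linear}. In the other direction, the inclusion of $F_\cT$ in $\Rep(\cT,o)$ corresponds to a natural pointed dg functor $\tau:\cT\to\QCoh(F_\cT)$ over $\Mod_R$. It induces a map of coaugmented corings $\cK\to\cK_{p,p}$. The inclusion factors as
\[
F_\cT\longrightarrow\Rep(\QCoh(F_\cT),\cO)\longrightarrow\Rep(\cT,o).
\]
The first map and the composite are formally \'etale. So the second map is an equivalence on tangent spaces at $p$. By Lemma \ref{reptangent}(2), this means that $\cK\to\cK_{p,p}$ is an equivalence. Both categories are comonadic, so $\tau$ is an equivalence. The last statement follows from Proposition \ref{covers}.
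\end{proof}

\section{Perfect complexes}\label{sec:perfect}
The moduli functor of To\"en and Vaqui\'e parametrises representations of a small dg category in perfect modules. In this section we show that such representations suffice when $F$ has a regular atlas.

Let $\Perf(F)\subseteq\QCoh(F)$ consist of the sheaves $E$ such that $y^*E$ is perfect for every $y$. Let $\Rep^{\mathrm{perf}}(\cT,o)\subseteq\Rep(\cT,o)$ consist of the representations with perfect values. Up to replacing $\cT$ by its opposite, this is the framed version of the functor of \cite{TV07}, evaluated on associative algebras.

\begin{defi}
An atlas $x\in F(R)$ is \emph{regular} if $L_{R/F}$ is a projective bimodule and $R$ is an ordinary right coherent algebra whose finitely presented right modules have finite projective dimension.
\end{defi}

For instance, $R$ may be a free algebra, a path algebra, or a Noetherian algebra of finite global dimension.

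\begin{theorem}\label{perfect}
If $F$ has a regular atlas, then $\Perf(F)$ is essentially small and the map
\[
F\longrightarrow\Rep^{\mathrm{perf}}(\Perf(F),\cO)
\]
is formally \'etale.
\end{theorem}
\begin{proof}
Let $x\in F(R)$ be the atlas and put $\cK=\cK_{x,x}$. By Lemma \ref{comonadic}, $\Perf(F)$ is the category of comodules with perfect underlying module, so it is essentially small. By the same lemma $\cK$ is an extension of $R$ by a projective bimodule. So $\cK$ is concentrated in degree zero, and is projective as a left and as a right module. The comonad $U=-\otimes_R\cK$ therefore preserves ordinary modules. The sheaves $E$ with $x^*E$ in degree zero are then the comodules over the ordinary coring $\cK$.

We use the finiteness theorem for corings \cite[19.12]{BW03}. It says that if a coring is projective as a left module, then every right comodule is the directed union of its subcomodules which are finitely generated over $R$. Apply this to $x_*R$, whose underlying module is $\cK$, and write $x_*R=\bigcup_iE_i$. Each $x^*E_i$ is a finitely generated submodule of a projective module, and so is perfect by the hypothesis on $R$. Thus $E_i\in\Perf(F)$.

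Let $E\in\Perf(F)$ and let $E'$ be an ordinary comodule. Then $\Hom(E,E')$ is the totalisation of the complexes $\Hom_R(x^*E,U^nx^*E')$. These commute with directed unions in $E'$, and their homology is bounded above uniformly in $n$ and $E'$. So each homology group of the totalisation is computed by a fixed finite stage, and we conclude that
\begin{equation}\label{union}
\Hom(E,x_*R)\simeq\colim_i\Hom(E,E_i).
\end{equation}

Now let $Q$ be a bounded below bimodule. For perfect $E$, the module $x^*E\otimes_RQ$ is the complex of left $R$-linear maps from $\Hom_R(x^*E,R)=\Hom(E,x_*R)$ to $Q$. So the space of transformations $x^*\to x^*\otimes_RQ$ of dg functors on $\Perf(F)$ is $\Map_{R\text{-}R}(\cK_0,Q)$, where $\cK_0$ is the derived coend
\[
\cK_0=\int^{E\in\Perf(F)}\Hom(E,x_*R)\otimes x^*E.
\]
By Lemma \ref{reptangent}(2), the corresponding space for $\QCoh(F)$ is $\Map_{R\text{-}R}(\cK,Q)$. Restriction of transformations is precomposition with the evaluation map $\cK_0\to x^*x_*R=\cK$. By \eqref{union} and the Yoneda lemma, this map is the equivalence $\colim_ix^*E_i\simeq\cK$.

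By Lemma \ref{reptangent}(1) and Theorem \ref{main}, the map $F\to\Rep(\Perf(F),\cO)$ is thus an equivalence on tangent spaces at $x$. By \eqref{tangent} the same holds at every base change of $x$, that is, at every point. So this map is formally \'etale. It remains so when the target is replaced by a union of components containing its image, such as $\Rep^{\mathrm{perf}}(\Perf(F),\cO)$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Affine moduli problems}
If $F=\Spec A$, then $\cK_{x,y}=R\otimes_AS$. The sequence \eqref{introseq} is the base change of $A\otimes A\to A\to L_A[1]$. So Theorem \ref{basechange} says that a general moduli problem behaves as if it had an algebra of functions over which one could form tensor products.

\subsection{Coalgebras}\label{coalg}
Take $R=\ground$ in Theorem \ref{corings}. Any ordinary coaugmented coalgebra $C$ is a smooth coring. The corresponding moduli problem has connected values. By Lemma \ref{reptangent}, it sends $S$ to the classifying space of the group of convolution invertible maps $C\to S$ taking the coaugmentation to $1$.

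If $C$ is dual to $\ground[\varepsilon]/\varepsilon^2$, this is the classifying space of the additive group of $S$. If $C$ is dual to $\ground\times\ground$, which is the simplest case that is not conilpotent, we obtain $B\mathrm{GL}_1$. Its category of sheaves is $\Mod_\ground\times\Mod_\ground$, with the two factors generated by $\cO$ and by the tautological module.

\subsection{A moduli problem which is not linear}
Let $\Pi(R)$ be the set of idempotents in the abelianisation of $H_0R$. This functor preserves finite products and inverts square zero extensions. So it is a moduli problem with zero cotangent complex, and $\Pi\to\Spec\ground$ is an \'etale cover. By Theorem \ref{linear}, $\overline\Pi=\Spec\ground$. But $\Pi(\ground)$ has two points, so $\Pi$ is not formally open in any $\Rep(\cT,o)$.

\subsection{Extending algebraic stacks}
Let $X$ be a quasi-separated algebraic stack, locally of finite type over $\ground$. We say that $X$ \emph{extends to noncommutative bases} if there is a moduli problem whose restriction to ordinary commutative algebras is $X$.

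\begin{cor}\label{stab}
Suppose that $X$ extends to noncommutative bases, and let $G$ be the stabiliser of a point $x\in X(\ground)$. Then there are a finite dimensional augmented algebra $\ground\oplus\mathfrak a$ and an \'etale homomorphism from $G$ to its group of units $(1+\mathfrak a)^\times$. In particular the identity component of $G$ is affine.
\end{cor}
\begin{proof}
Let $F$ be an extension. The space $T_x(\ground)=\Map(L_x,\ground)$ is computed in $X$. So it is $1$-truncated, and its fundamental group is the Lie algebra of $G$. Hence $L_x[1]$ is connective with finite dimensional $H_0$. By \eqref{introseq}, the same is true of $\cK=\cK_{x,x}$.

Let $S$ be an ordinary commutative algebra. By Lemma \ref{reptangent}(2), the endomorphisms of the representation $x^*\otimes S$ form the discrete space
\[
\Map_\ground(\cK,S)=(H_0\cK)^*\otimes S.
\]
Here $(H_0\cK)^*$ is the endomorphism algebra of $x^*$. It is augmented by evaluation at $\cO$, and we let $\mathfrak a$ be the augmentation ideal. The framed automorphisms of $x^*\otimes S$ are then the units in $1+\mathfrak a\otimes S$.

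Taking loops in $\theta_F$ gives a homomorphism $G\to(1+\mathfrak a)^\times$. It is formally \'etale by Theorem \ref{main}, and so it is \'etale, as both groups are of finite type. Its restriction to the identity component has finite kernel, and is therefore a finite morphism to an affine group.
\end{proof}

\begin{cor}
Let $\ground$ be algebraically closed. The stack of smooth projective curves of genus one does not extend to noncommutative bases. Neither does the classifying stack of a nonzero abelian variety.
\end{cor}
\begin{proof}
In each case the stabilisers contain a nonzero abelian variety.
\end{proof}

\begin{rem}
This obstruction is invisible to formal deformation theory. In characteristic zero, the formal neighbourhood of a curve of genus one is $\operatorname{Spf}\ground[[t]]\times B\widehat{\mathbb G}_a$. On commutative bases this agrees with a formal neighbourhood in the product of $\Spec\ground[t]$ with the first moduli problem of \S\ref{coalg}.
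\end{rem}

\end{document}
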